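\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath,enumerate,geometry,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\dist}{{\rm dist}}

\begin{document}

\title{\Large The K\H{o}nig-Egerv\'ary Theorem for $k$-Paths\\ without a Girth Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let ${\cal G}_k$ be the class of graphs in which, for every induced subgraph, the packing number and the covering number of the paths of order $k$ agree. Bessy, Ochem, and Rautenbach for odd $k$, and Li and Wang for even $k$, described the members of ${\cal G}_k$ of girth at least $k$. We remove the girth condition. For every $k\geq 3$, the class ${\cal G}_k$ is characterized by an explicit structure of the blocks that contain a cycle of order more than $k$, together with finitely many forbidden induced subgraphs, none of which contains a path of order $2k$. We also show that ${\cal G}_k$ is not closed under taking subgraphs for any $k\geq 45$, which disproves a conjecture of Bessy, Ochem, and Rautenbach.
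\end{abstract}

{\small
\begin{tabular}{lp{12.5cm}}
\textbf{Keywords:} & K\H{o}nig-Egerv\'ary theorem; path packing; $k$-path vertex cover\\
\textbf{MSC2020:} & 05C70, 05C75
\end{tabular}
}

\section{Introduction}

By the theorem of K\H{o}nig and Egerv\'ary \cite{k,e}, maximum matchings and minimum vertex covers of a bipartite graph have the same cardinality. Bessy, Ochem, and Rautenbach \cite{bor} asked which graphs take the place of the bipartite ones when edges are replaced by longer paths.

Graphs are finite and simple. The order of a graph $G$ is denoted by $n(G)$, and the length of a path is its number of edges. A {\it $k$-path} is a path of order $k$, induced or not. Let $\nu_k(G)$ be the largest size of a {\it $k$-matching}, that is, a set of disjoint $k$-paths. Let $\tau_k(G)$ be the smallest size of a {\it cover}, that is, a set of vertices meeting all $k$-paths. The class ${\cal G}_k$ consists of the graphs all of whose induced subgraphs satisfy $\nu_k=\tau_k$. Its minimal forbidden induced subgraphs are called {\it obstructions}. Throughout, $k\geq 3$, and a cycle is {\it long} if its order exceeds $k$.

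The classes ${\cal G}_3$ and ${\cal G}_4$ were determined in \cite{bor}. For $k\in\{4,5\}$, Malyshev and Mokeev \cite{mm4,mm5} described the graphs all of whose subgraphs satisfy $\nu_k=\tau_k$, and they obtained partial results for odd $k$ \cite{mmodd}. For general $k$, the known characterizations assume that there is no cycle of order less than $k$. They are due to Bessy, Ochem, and Rautenbach \cite{bor} for odd $k$, and to Li and Wang \cite{lw} for even $k$.

We characterize ${\cal G}_k$ for every $k$ without this assumption, up to a finite set of exceptional obstructions (Theorem \ref{main}). We do not list this set. It contains all hypotraceable graphs of order $k+1$, so an explicit list for all $k$ cannot be expected. We also disprove, for every $k\geq 45$, the conjecture from \cite{bor} that every subgraph of a graph in ${\cal G}_k$ satisfies $\nu_k=\tau_k$ (Theorem \ref{counter}).

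We begin with two general lemmas. The first one concentrates an obstruction in a single block.

\begin{lemma}\label{block}
Every obstruction $G$ of order at least $2k$ is connected and has a block $B$ such that, for every vertex $x$ of $B$, the component $G_x$ of $G-E(B)$ containing $x$ has order less than $k$. In particular, $B$ contains every long cycle and an edge of every $k$-path.
\end{lemma}
{\it Proof:} Clearly, $G$ is connected. Every vertex $x$ satisfies $\nu_k(G-x)=\nu_k(G)$, since otherwise $\tau_k(G)\leq\tau_k(G-x)+1=\nu_k(G-x)+1\leq\nu_k(G)$.

Let $x$ be a cutvertex, let $K_1,K_2,\ldots$ be the components of $G-x$, and let $K_i^+$ be induced by $V(K_i)\cup\{x\}$. Then $\nu_k(K_i^+)=\nu_k(K_i)$. Hence $\tau_k(K_i^+)=\tau_k(K_i)$, and the minimum covers of $K_i^+$ avoid $x$. Choose a minimum cover $X_i$ of $K_i^+$ that minimizes the largest length $\kappa_i$ of a path starting at $x$ in $K_i^+-X_i$. Let $\pi_i$ be the largest length of a path in $K_i^+$ that starts at $x$ and is disjoint from some maximum $k$-matching of $K_i$. The union of the $X_i$ is too small to be a cover of $G$, so we may assume $\kappa_1+\kappa_2\geq k-1$. Since $\nu_k(G-x)=\nu_k(G)$, we have $\pi_1+\pi_2<k-1$, so we may assume $\pi_1<\kappa_1$.

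Let $R$ be a path of length $k-1-\kappa_1$ in $K_2^+$ starting at $x$, and let $G'$ be induced by $V(K_1)\cup V(R)$. Since $\pi_1<\kappa_1$, we have $\nu_k(G')=\nu_k(K_1)$. A cover of $G'$ of size $\tau_k(K_1)$ would be a minimum cover of $K_1^+$, which is impossible by the choice of $X_1$. Therefore, $G'=G$. Thus $G-x$ has exactly two components, and exactly one of them, the {\it small} one, has order at most $k-2$.

If $G$ has no cutvertex, let $B=G$. Otherwise, choose a cutvertex $x$ whose small component is largest, and let $B$ be the block that contains $x$ and avoids this component. For every other cutvertex $x'$ in $B$, the component of $G-x'$ containing $x$ is larger still, and hence not small. $\Box$

\medskip

\noindent Call $G$ {\it light} if $k\tau_k(F)\leq n(F)$ for every subgraph $F$ of $G$. It suffices to check this for induced subgraphs, so all graphs in ${\cal G}_k$ are light. Let
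$$m=k\mbox{ if $k$ is odd,}\qquad m=k/2\mbox{ if $k$ is even.}$$
An {\it arm} of a vertex $x$ is a path that avoids $x$ and starts at a neighbor of $x$. An {\it ear} of a subgraph $F$ is a path with two distinct ends in $F$ and with no edge or inner vertex in $F$. Subpaths of a cycle are called {\it arcs}. Adapting a term from \cite{lw}, a {\it phase} of a cycle of order $pk$ is a set of $p$ vertices that cut it into arcs of length $k$. The phases are exactly its minimum covers. Parts (i) and (ii) below are the counting argument used in \cite{bor,lw}.

\begin{lemma}\label{cycle}
Let $C$ be a long cycle in a light graph $G$.
\begin{enumerate}[(i)]
\item $k$ divides $n(C)$. If a subgraph contains $C$ and fewer than $k$ further vertices, then all its minimum covers are phases of $C$.
\item If a vertex $y$ of $C$ has an arm of order $r$ disjoint from $C$, then no phase $X$ with $1\leq\dist_C(y,X)\leq r$ is a cover of $C$ together with this arm.
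\item If an ear of $C$ has length $e$, and its ends have distance $d$ on $C$, then $e\equiv d\pmod k$. Either $e=d\leq k/2$, in which case the ear is called {\rm short}, or $m$ divides $e$ and $d$. Ears that are not short are called {\rm big}. In particular, $C$ has no chord.
\item If a short ear has ends $u$ and $v$, then its interior and the interiors of the two arcs between $u$ and $v$ lie in three different components of $G-\{u,v\}$.
\end{enumerate}
\end{lemma}
{\it Proof:} Part (i) follows from $\tau_k(C)=\lceil n(C)/k\rceil$. For (ii), extend the arm through $y$ along $C$, away from a nearest vertex of $X$. In (iii), the ear and the longer arc form a long cycle, so $e\equiv d\pmod k$. If $e+d<k$, then $e=d$. Otherwise, $k$ divides $e+d$, and hence $2d$.

For (iv), let $A$ and $A'$ be the ear and the shorter arc, in either order, let $h$ be their length, and let $A''$ be the longer arc. Suppose that an ear $R$ of $A\cup A'\cup A''$, of length $e$, joins the inner vertex of $A$ at distance $\lambda$ from $u$ to an inner vertex $w$ of one of the other two paths.

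If $w$ lies on $A'$ at distance $\lambda'$ from $u$, then the two cycles through $R$ and $A''$ give $e\equiv\lambda-\lambda'\equiv\lambda'-\lambda\pmod k$. Hence $\lambda=\lambda'$ and $k$ divides $e$. Now there is a long cycle of order $e+2\lambda$ with $0<2\lambda<k$, contradicting (i).

If $w$ lies on $A''$, then the two cycles through $R$ in $A\cup A''\cup R$ have total order more than $2k$. By symmetry, the one through $u$ is long. Rerouting it through $A'$ increases its order by $2(h-\lambda)$, which lies strictly between $0$ and $k$, again contradicting (i). $\Box$

\section{The graphs in ${\cal G}_k$ for general $k$}

Let $x$ and $x'$ be distinct vertices of a graph $G$, and let $D$ be a component of $G-\{x,x'\}$. A {\it route} through $D$ is a path between $x$ and $x'$ whose interior is non-empty and lies in $D$. We call $D$ a {\it $q$-link} between $x$ and $x'$ if there is a route through $D$, every route through $D$ has length exactly $q$, and $D$ contains no $q$-path.

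A {\it $q$-frame} of a block $B$ is an independent set $X\subseteq V(B)$ such that every component of $G-X$ that meets $B$ is a $q$-link between two vertices of $X$. Its {\it skeleton} is the multigraph on $X$ with one edge for each of these links. Links take over the role of the subdivided edges with attached trees in \cite{bor,lw}, but they may contain short cycles.

Let ${\cal F}_k$ be the set of obstructions that contain neither a long cycle nor a $2k$-path. Ding \cite{d} proved that the graphs without a path of a given order are well-quasi-ordered by the induced subgraph relation. Hence ${\cal F}_k$ is finite. Let ${\cal H}_k$ be the set of graphs $G$ with the following two properties.
\begin{enumerate}[(H1)]
\item Every block of $G$ that contains a long cycle has a $k$-frame or, for even $k$, a $k/2$-frame with a bipartite skeleton.
\item No induced subgraph of $G$ belongs to ${\cal F}_k$.
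\end{enumerate}
We will show that ${\cal G}_k={\cal H}_k$. Most of the work goes into proving that light graphs satisfy (H1). In Lemmas \ref{route} to \ref{opposite}, $C$ is a long cycle in a light graph $G$.

The shorter arc between the ends of a short ear of $C$ is called {\it doubled}. By Lemma \ref{cycle}(iv), an ear with an end in the interior of a doubled arc has both ends in that arc, so it is short and of length less than $k/2$.

\begin{lemma}\label{route}
Let $I$ be an arc of length $q$ with ends $x$ and $x'$, where $2\leq q\leq k$. Suppose that every ear of $C$ with an end in the interior of $I$ is short and doubles a subarc of $I$. Let $D$ be the component of $G-\{x,x'\}$ containing the interior of $I$. Then $D$ meets $C$ only in the interior of $I$, and every route through $D$ meets this interior and has length $q$. If $D$ contains a $q$-path, then $x$ or $x'$ has an arm of order $q$ in $D$.
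\end{lemma}
{\it Proof:} The first assertion is immediate. Suppose that a route $W$ misses the interior of $I$. It forms a long cycle with the other arc between $x$ and $x'$, so its length is congruent to $q$ modulo $k$, and hence at least $q$. A shortest path in $D$ from $I$ to $W$, continued along $W$ in either direction, gives two short ears of total length $q$. Hence $W$ has length less than $q$, a contradiction.

Thus every route $W$ consists of edges of $I$ and short ears. Let $x=y_0,y_1,\ldots,y_s=x'$ be its vertices on $I$, in their order on $W$. Suppose that they do not advance monotonically along $I$. The first backward step ends strictly between some earlier $y_j$ and $y_{j+1}$, and then the rest of $W$ cannot reach $x'$ by Lemma \ref{cycle}(iv). Therefore, $W$ has length $q$.

Let $Z$ be a $q$-path in $D$. If $Z$ meets $I$, let $y$ and $y'$ be the first and last vertex of $I$ on $Z$. An arm of $x$ follows $I$ to $y$ and then $Z$ through $y'$ to its end. An arm of $x'$ follows $I$ to $y'$ and then $Z$ in the opposite direction. Since $I[x,y]\cup Z[y,y']\cup I[y',x']$ is a route, the orders of these arms sum to $n(Z)+q-1=2q-1$. If $Z$ misses $I$, let both arms pass from $I$ to $Z$ along the same shortest path in $D$; then the sum is at least $2q$. In both cases, one arm has order at least $q$. $\Box$

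\medskip

\noindent A vertex of $C$ is a {\it node} if it is not in the interior of a doubled arc. Let $N$ be the set of nodes. The maximal doubled arcs are called {\it beads}. The ends of a bead are nodes, and so are the ends of every ear of length at least $m$. The {\it sides} of a bead with ends $u$ and $v$ are the components of $G-\{u,v\}$ that contain the interior of the bead or of a short ear between $u$ and $v$. By Lemma \ref{cycle}(iv), every bead has at least two sides, and these are components of $G-N$.

If the bead has length $h$, then all routes through its sides have length $h$. This is Lemma \ref{route}, applied after replacing the bead by a short ear if necessary. We use this as follows. Let $T$ be an arm of $u$ of order $a$ in a side $K$. Follow a path from $v$ through $K$ until it first meets $T$, say in the $\alpha$-th vertex of $T$. This path forms a route with the first $\alpha$ vertices of $T$, so it has length $h-\alpha$. Continuing instead along the rest of $T$, we obtain that
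\begin{equation}\label{turn}
1\leq\alpha<h,\mbox{ and $v$ has an arm of order $h+a-2\alpha$ in $K$.}
\end{equation}

For a node $y$, let $\ell(y)$ be the largest order of an arm of $y$ in $G-N$, or $0$ if there is none. Numbering the vertices of $C$ consecutively, we identify the phases with the residues modulo $k$.

\begin{lemma}\label{budget}
If the nodes $y$ are given integers $r(y)$ with $0\leq r(y)\leq\ell(y)$ and $\sum r(y)<k$, then some phase $X$ satisfies $r(y)<\dist_C(y,X)$ for all nodes $y\notin X$.
\end{lemma}
{\it Proof:} Whenever $r(y)>0$, choose an arm $T_y$ of $y$ of order $r(y)$ in $G-N$. Consider a bead of length $h$ with ends $u$ and $v$. Only $T_u$ and $T_v$ can meet its sides. If some side contains neither of them, or if this can be achieved by choosing one of them in another side, replace the bead by a route through that side.

Otherwise, the bead has exactly two sides, one containing $T_u$ and one containing $T_v$. Apply (\ref{turn}) to both arms, with parameters $\alpha$ and $\beta$. Since neither arm can be moved, $h+r(u)-2\alpha<r(v)$ and $h+r(v)-2\beta<r(u)$, so $\alpha+\beta>h$. Replace the bead by both routes found in the derivation of (\ref{turn}). They have $(h-\alpha-1)+(h-\beta-1)<h-1$ inner vertices outside the two arms.

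The resulting graph $F$, including all the arms, has order less than $n(C)+k$. Choosing one of its routes for every bead gives a cycle of order $n(C)$, whose vertices inherit the numbering of $C$. A minimum cover of $F$ is a phase of each of these cycles, and so determines a single residue. Every $T_y$ is disjoint from one of these cycles, and Lemma \ref{cycle}(ii) applies. $\Box$

\medskip

\noindent A set $Y$ that cuts $C$ into arcs of equal length is {\it free} if $\ell(y)<\dist_C(y,Y)$ for all nodes $y\notin Y$. For even $k$, an {\it opposite pair} consists of two nodes with $\ell\geq k/2$ whose residues differ by $k/2$. A node is an {\it anchor} if $\ell\geq\lfloor(k-1)/2\rfloor$. The ends of ears of length at least $m$ are anchors. Lemma \ref{budget}, applied to two anchors, and the definition of a free set give:
\begin{equation}\label{align}
\mbox{$m$ divides the distance from an anchor to any anchor and to any free phase.}
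\end{equation}

For a cycle with pendant paths, versions of the next lemma appear in \cite{bor,lw,mmodd}. We use a different, charging argument.

\begin{lemma}\label{phase}
$C$ has a free phase or an opposite pair.
\end{lemma}
{\it Proof:} Given $r:\mathbb{Z}_k\to\{0,\ldots,\lfloor k/2\rfloor\}$, say that $y$ {\it kills} $s$ if their cyclic distance lies between $1$ and $r(y)$. Suppose that no phase is free. Then there is a function $r$ for which every residue is killed, and each positive value $r(y)$ is at most the $\ell$-value of some node with residue $y$. Choose $r$ pointwise minimal. By Lemma \ref{budget}, $\sum r(y)\geq k$.

If $r(y)=k/2$ for some $y$, then $y$ kills all other residues. By minimality, only one other residue $y'$ has a positive value, and $r(y')$ is its distance from $y$. This distance must be $k/2$, and we obtain an opposite pair.

Now suppose that all values are less than $k/2$. Extend $r$ periodically to $\mathbb{Z}$, and call $y$ a {\it center} if $r(y)>0$. By minimality, we can choose, periodically, for every center $y$ a point $e_y\in\{y-r(y),y+r(y)\}$ killed by no other center. We call $y$ the {\it owner} of $e_y$. It {\it points right} if $e_y<y$, and {\it points left} otherwise. The set $E$ of these points cuts the real line into {\it gaps}. The interval $[y-r(y),y+r(y)]$ contains no point of $E$ except $e_y$ and possibly $y$.

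We assign halves of gaps to the centers. Let $y$ point right, and let $g$ be the gap with left end $e_y$.
\begin{enumerate}[(a)]
\item If $y\notin E$, then $g$ is longer than $2r(y)$, and $y$ receives its left half.
\item If $y\in E$ and the owner of $y$ points right, then $y$ receives all of $g=[e_y,y]$.
\item If $y\in E$ and the owner of $y$ points left, then $y$ receives the left halves of $g$ and of the next gap.
\end{enumerate}
In (b) and (c), $g$ has length $r(y)$ and the next gap is longer. Centers pointing left are treated by the mirrored rules.

The left half of a gap with left end $e$ can only go to the owner of $e$, if this owner points right, or to the center $e$, if this owner points left. By symmetry, no half is assigned twice. Every center $y$ receives total length at least $r(y)$, with strict inequality in (a) and (c). Not all centers fall under (b), since otherwise every center would have an owner with a larger value of $r$. Summing over one period gives $\sum r(y)<k$, a contradiction. $\Box$

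\begin{lemma}\label{link}
Let a free set $Y$ cut $C$ into arcs of length $q\in\{k,k/2\}$. Then $Y\subseteq N$. If one of these arcs $I$ is not a bead, and no big ear ends in its interior, then $I$ satisfies the hypothesis of Lemma \ref{route}, and its interior lies in a $q$-link between its ends.
\end{lemma}
{\it Proof:} If $x\in Y$ were in the interior of a bead of length $h$ with an end $u$, then $u\notin Y$ and $\ell(u)\geq h-1\geq\dist_C(u,x)$. Hence $Y\subseteq N$. It follows that Lemma \ref{route} applies to $I$, and that $I$ has an inner node. With the notation of that lemma, it suffices by symmetry to exclude an arm $T$ of $x$ of order $q$ in $D$.

Suppose that $T$ contains a node, and let $y$ be the last one. No ear jumps over $y$ within $I$, so the path from $x$ along $T$ to $y$ extends along $I$ to a route. Hence $T$ has exactly $\dist_C(y,x')$ vertices after $y$. They form an arm of $y$ in $G-N$, which contradicts the freeness of $Y$.

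Thus $T$ lies in a component $K$ of $G-N$. As $D$ is connected, $K$ is adjacent to an inner node $v$ of $I$. Either $K$ meets $C$, or it contains the interior of an ear between $x$ and $v$, which is short. In both cases, $K$ is a side of a bead with ends $x$ and $v$, say of length $h$. By (\ref{turn}), $\ell(v)>q-h=\dist_C(v,x')$, again a contradiction. $\Box$

\begin{lemma}\label{opposite}
Suppose that $C$ has an opposite pair, and let $Y$ be the union of the two phases meeting this pair. Then the interior of every arc between consecutive vertices $s$ and $t$ of $Y$ lies in an $m$-link between $s$ and $t$.
\end{lemma}
{\it Proof:} Suppose that a node $z\notin Y$ has $\ell(z)\geq\dist_C(z,Y)$. Give $z$ the value $\dist_C(z,Y)<k/2$, and give the value $k/2$ to the member of the pair in a phase nearest to $z$. This contradicts Lemma \ref{budget}. Hence $Y$ is free. By (\ref{align}), all big ears end in $Y$. By Lemma \ref{link}, we may therefore assume that the given arc is a bead. Let $K$ be the side containing its interior. By Lemma \ref{route} and symmetry, it suffices to exclude an arm $T$ of $s$ of order $m$ in $K$.

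Let $y$ be the member of the pair in the phase of $t$, and let $T'$ be an arm of $y$ of order $m$ in $G-N$. First suppose that $T'$ is not in $K$. The derivation of (\ref{turn}) gives a route through $K$ whose vertex at distance $m-\alpha$ from $t$ has an arm of order $m-\alpha$ in $K$ avoiding this route. Reroute $C$ along it and, if necessary, in one more bead so as to avoid $T'$. The two arms have fewer than $k$ vertices and exclude all phases, contradicting Lemma \ref{cycle}(i) and (ii).

Hence $T'$ is in $K$, and $y=t$. We may assume that $T$ and $T'$ intersect. Indeed, otherwise a shortest path between them in $K$ joins the $i$-th vertex of $T$ to the $j$-th vertex of $T'$, where $i\geq j$ by symmetry. Following $T$, this path, and the remainder of $T'$ gives an arm of $s$ of order more than $m$. Since routes have length $m$, its first $m$ vertices meet $T'$, and they can replace $T$. Now reroute $C$ through another side of the bead. Again $T$ and $T'$ together have fewer than $k$ vertices and exclude all phases. $\Box$

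\medskip

\noindent We now pass from a single cycle to a whole block. The $m$-subdivision of a multigraph replaces each edge by a path of length $m$.

\begin{lemma}\label{frame}
Every light graph $G$ satisfies {\rm (H1)}.
\end{lemma}
{\it Proof:} Let $B$ be a block with a long cycle. Let $F$ be a maximal $2$-connected subgraph of $B$ that contains a long cycle and is the $m$-subdivision of some multigraph $H$. For even $k$, Lemma \ref{cycle}(i) shows that $H$ is bipartite and has at least four vertices. For either parity, every subdivided edge lies on a long cycle of $F$, and so do any two vertices of $H$. By Lemma \ref{cycle}(iii) and maximality, $F$ has no ear with both ends in $V(H)$.

We may assume that, for every long cycle $C$ of $F$, all anchors lie in $V(H)$, and that $C$ has a free phase inside $V(H)$ if it has one at all. Indeed, if $F\neq C$, then an ear of $C$ in $F$ provides an anchor in $V(H)$, and we use (\ref{align}). If $F$ is a cycle, then (\ref{align}) allows us to choose $V(H)$ accordingly.

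\medskip

\noindent{\bf Claim.} {\it Let $X\subseteq V(H)$. Suppose that every vertex of $F-X$ lies in a $q$-link that arises, as in Lemma \ref{route}, from an arc between consecutive vertices of $X$ on a long cycle of $F$. Then $X$ is a $q$-frame of $B$.}

\medskip

\noindent Let $D$ be such a link, arising from the arc $I$ of $C$. A vertex of $X$ in $D$ would be an inner vertex of an ear of $C$ in $F$. This ear has length at least $2m$, so it is big and does not end in the interior of $I$. Thus it is a route through $D$ missing the interior of $I$, contrary to Lemma \ref{route}. Hence these links are components of $G-X$. Any further component meeting $B$, and any edge within $X$, would give an ear of $F$ with both ends in $X$. This proves the claim.

\medskip

\noindent{\bf Case 1.} {\it $k$ is even and, for every edge $st$ of $H$, the component of $G-\{s,t\}$ containing the interior of the subdivided edge has no $m$-path.}

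\medskip

\noindent Let $I$ be a subdivided edge on a long cycle $C$ of $F$. Its component does not contain the path $C-V(I)$. Hence every ear with an end in the interior of $I$ has both ends on $I$, at distance less than $m$, and is short. By Lemma \ref{route} and the claim, $V(H)$ is a $k/2$-frame. Its skeleton has the same adjacencies as $H$, so it is bipartite.

\medskip

\noindent{\bf Case 2.} {\it Case 1 does not apply.}

\medskip

\noindent Choose a subdivided edge $J$, arbitrary for odd $k$, and violating the condition of Case 1 for even $k$. Let $C$ be any long cycle of $F$ through $J$. By Lemma \ref{opposite}, it has no opposite pair. By Lemma \ref{phase}, it has a free phase $X_C\subseteq V(H)$.

All big ears of $C$ end in $X_C$. For ears of length at least $k$, this follows from freeness. Any other big ear has length $k/2$, ends in $V(H)$, and cuts $C$ into arcs of length at least $3k/2$. With the arc containing $J$, it would form a long cycle on which its ends are an opposite pair, contradicting Lemma \ref{opposite} and the choice of $J$. By Lemma \ref{link}, the interior of every arc between consecutive vertices of $X_C$ lies in a $k$-link.

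Fix one such cycle $C$. Let $X=V(H)$ for odd $k$, and let $X$ be the partite set of $H$ containing $X_C$ for even $k$. Every vertex of $F-V(C)$ lies on an ear of $C$ in $F$. If this ear is short, then it has length $k/2$, one of its ends is not in $X_C$, and its interior lies in the link containing that end. If it is big, then it ends in $X_C$ and forms a long cycle $C'$ with the arc containing $J$. The other arc is a big ear of $C'$, which forces $X_{C'}=X\cap V(C')$. By the claim, $X$ is a $k$-frame. $\Box$

\medskip

\noindent It remains to deal with the obstructions that have no long cycle.

\begin{lemma}\label{short}
Every obstruction without a long cycle belongs to ${\cal F}_k$.
\end{lemma}
{\it Proof:} Suppose that such an obstruction $G$ contains a $2k$-path, and let $B$ be as in Lemma \ref{block}. Since the proper induced subgraphs of $G$ are in ${\cal G}_k$,
\begin{equation}\label{helly}
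\mbox{paths of order at least $k$ whose union has order less than $2k$ share a vertex.}
\end{equation}

Let $L$ be a path of order at least $2k$. An ear of $L$ with ends $u$ and $v$, in this order, is {\it central} if at least $k$ vertices of $L$ precede $v$ and at least $k$ follow $u$. We claim that a central ear has the same length as $L[u,v]$. Suppose that the two lengths are $h>h'$, and note that $h+h'\leq k$. Let $L_1$ and $L_2$ be the versions of $L$ using the longer and the shorter alternative. On $L_1$, let $P$ be the $k$-path ending just before $v$, and $Q$ the $k$-path starting just after $u$. They share exactly the $h-1$ vertices between $u$ and $v$. Switching to the shorter alternative turns $P\cup Q$ into a subpath of $L_2$ of order $2k-2h+h'+1$. If necessary, extend it within $L_2$ to order $k$. It avoids $P\cap Q$, and its union with $P$ and $Q$ has order $\max\{2k-h+h',k+h-1\}<2k$. This contradicts (\ref{helly}).

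Both halves of a $2k$-path contain an edge of $B$. Hence its middle edge lies on a cycle in $B$, and it has a central ear. Choose a $2k$-path $L$ and a central ear $A'$, with ends $u$ and $v$, whose length $h$ is maximum. Let $A=L[u,v]$, and let $U$ and $V$ be the parts of $L$ before $u$ and after $v$. Then $u,v\in V(B)$, $2h\leq k$, and $n(U),n(V)\geq k-h$. The roles of $A$ and $A'$ are symmetric.

The vertex $u$ separates $U$ from the rest of $L\cup A'$. Otherwise, some ear of $L\cup A'$ joins $U$ to a vertex $w\neq u$ of $A\cup A'\cup V$. If $w$ is an inner vertex of $A$ or $A'$, say of $A'$, extend this ear along $A'$ to $v$. In all cases, we obtain a central ear spanning more than $h$ edges of $L$, a contradiction. Similarly, $v$ separates $V$ from the rest.

The interiors of $A$ and $A'$ lie in different components of $G-\{u,v\}$. Otherwise, an ear $R$ of $L\cup A'$ joins inner vertices $w$ of $A$ and $w'$ of $A'$. By symmetry, $A[u,w]\cup R\cup A'[w',v]$ has length more than $h$. Let $L'$ arise from $L$ by substituting this path for $A$. Both $A'[u,w']$ and $A[w,v]$ are ears of $L'$ that are shorter than the parts they span. Every vertex of $L'$ precedes $w'$ or follows $w$, so one of them is central, a contradiction.

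Since $\tau_k(G)>\nu_k(G)\geq 2$, there is a $k$-path $Z$ in $G-\{u,v\}$. It contains an edge of $B$, so there are disjoint paths from $u$ and $v$ to $Z$, meeting $Z$ only in their last vertices $z_1$ and $z_2$. Let $\sigma$ be their total length. The component of $G-\{u,v\}$ containing $Z$ misses $U$, $V$, and, by symmetry, $A$. Hence the two paths and $Z[z_1,z_2]$ form a central ear $W$ of $L$, which has length $h$. Let $Z_i$ be the end segment of $Z$ beyond $z_i$, and let $f_i=n(Z_i)$. Then
$$f_1+f_2=k-h-1+\sigma.$$

Suppose that $f_i\geq h-1$. Consider the two $k$-paths that start with $h-1$ vertices of $Z_i$, reach $z_i$, and follow $W$ into $U$ and into $V$, respectively. They share exactly $h$ vertices. Their union with $A$ has order $2k-1$, and it contains a subpath of $L$ of order $2k-2h+1>k$, which avoids the shared vertices. This contradicts (\ref{helly}).

Hence $f_1,f_2\leq h-2$, which implies $f_1,f_2>\sigma$. Let $Y_1$ run along $Z_1$ to $z_1$, along $W$ to $u$, along $A$ to $v$, and through $f_2-\sigma$ vertices of $V$. Define $Y_2$ symmetrically, ending with $f_1-\sigma$ vertices of $U$. Both paths have order more than $k$, and $Z$, $Y_1$, and $Y_2$ have no common vertex. Their union has order $k+\sigma+(h-1)+(f_1+f_2-2\sigma)=2k-2$, contradicting (\ref{helly}). $\Box$

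\begin{theorem}\label{main}
${\cal G}_k={\cal H}_k$ for every $k\geq 3$. Moreover, every obstruction $G$ outside the finite set ${\cal F}_k$ satisfies $n(G)<k\tau_k(G)$.
\end{theorem}
{\it Proof:} Lemma \ref{frame} gives ${\cal G}_k\subseteq{\cal H}_k$. For the converse, we first record two properties of a $q$-frame $X$ of a block $B$ as in (H1), with skeleton $H$.

If $D$ is a link between $x$ and $x'$, then cycles within $V(D)\cup\{x\}$ have order at most $q$. Also, $D$ has no two internally disjoint routes, because a path in $D$ between them would give two routes of total length more than $2q$. Hence every long cycle in $B$ consists of routes through distinct links and corresponds to a cycle in $H$, possibly of length $2$. In particular, its order is divisible by $k$.

Next, (H1) is inherited by every induced subgraph $G'$. Indeed, let $B'\subseteq B$ be a block of $G'$ with a long cycle, and let $X'=X\cap V(B')$. If a link $D$ meets $B'$, then both its neighbors $x$ and $x'$ lie in $B'$. Otherwise, the $2$-connected graph $B'$ would lie within $D$ and one of them. Hence every component of $G'-X'$ meeting $B'$ is contained in such a link and, for the same reason, is adjacent to both $x$ and $x'$. Thus $X'$ is a $q$-frame of $B'$, and its skeleton is bipartite if $H$ is.

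It now suffices to show that no obstruction $G\notin{\cal F}_k$ satisfies (H1). By Lemma \ref{frame}, this also shows that $G$ is not light, which gives the second assertion since its proper induced subgraphs are light.

Suppose that $G$ satisfies (H1). By Lemma \ref{short}, it has a long cycle, so $n(G)\geq 2k$. Let $B$ be as in Lemma \ref{block}, and let $X$, $q$, and $H$ be as above. The multigraph $H$ is connected and has a cycle, and $G-X$ contains no $k$-path. As in \cite{bor}, we use that the vertices of a connected multigraph with a cycle can be assigned distinct incident edges: orient the cycle cyclically, and a forest spanning the other vertices towards it.

If $q=k$, then every $x\in X$ forms a $k$-path with the interior of a route through its assigned link. Hence $\nu_k(G)\geq|X|\geq\tau_k(G)$, a contradiction.

Let $q=k/2$. Let $X_0$ be the set of vertices $x\in X$ with an arm of order $q$ in $G_x$. By the K\H{o}nig-Egerv\'ary theorem, $H-X_0$ has a matching $M$ and a vertex cover $Y$ with $|M|=|Y|$. A path that avoids $X_0$ and contains just one vertex of $X$ has order at most $2q-1$. A path containing two vertices of $X$ contains two that are adjacent in $H$. Hence $X_0\cup Y$ is a cover of $G$.

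Contract $M$ in $H$, keeping loops and parallel edges, and assign distinct incident edges to the vertices. Every $x\in X_0$ with its arm is a $(q+1)$-path, and so is a route for every edge of $M$. Extending each of these by the interior of a route through its assigned link gives $|X_0|+|M|$ disjoint $k$-paths. Again $\nu_k(G)\geq\tau_k(G)$, a contradiction. $\Box$

\section{Subgraphs of the graphs in ${\cal G}_k$}

Subgraphs of light graphs are light. By Theorem \ref{main}, deleting edges from a graph in ${\cal G}_k$ can therefore only create obstructions from ${\cal F}_k$. This does happen.

\begin{theorem}\label{counter}
For every $k\geq 45$, there are a graph $G\in{\cal G}_k$ of order $2k$ and an edge $e$ of $G$ with $\nu_k(G-e)=1$ and $\tau_k(G-e)=2$.
\end{theorem}
{\it Proof:} Let $t=\lfloor(k-15)/6\rfloor$ and $a=k-4t-6$. Then $t\geq 5$ and $2t+9\leq a\leq 4t+5$.

Take five vertices $p,u,c,z,w$, a path $R$ of order $2t-1$, a path $S$ of order $4$, and paths $x_1\ldots x_t$ and $y_1\ldots y_t$, all disjoint. Let $K$ be the union of the four paths
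$$uRc,\qquad cSz,\qquad zx_1\ldots x_tw,\qquad zy_1\ldots y_tw$$
and the five edges
$$pu,\qquad pc,\qquad uw,\qquad cx_t,\qquad wx_{t-1}.$$
Then $n(K)=4t+8$. Join $p$ to an end of a new path $L$ of order $a-2$, to obtain a graph $G_0$ of order $k$. Take a new $k$-path $Q=Q_1vQ_2rQ_3$, where $v$ and $r$ are vertices, $n(Q_1)=a$, and $n(Q_2)=n(Q_3)=2t+2$. Let $G$ consist of $G_0$, $Q$, and the edges $pv$ and $ur$. Let $e=wx_t$.

The path $LpuRcSzy_1\ldots y_twx_t\ldots x_1$ spans $G_0$, so $\nu_k(G)=2$.

We call $R$, $S$, $X=x_1\ldots x_{t-2}$, and $Y=y_1\ldots y_t$ the {\it threads}. All their vertices have degree $2$. If a path in $K$ starts at $p$ and meets a thread, then it either ends in this thread or {\it traverses} it, that is, it contains the thread and both edges leaving it.

\medskip

\noindent{\bf Claim 1.} {\it The only $k$-path in $G-u$ is $Q$.}

\medskip

\noindent Any other $k$-path uses $pv$ and has at most $4t+6$ vertices in $Q$. A path starting at $p$ in $G_0-u$ has order at most $a-1$ if it meets $L$, at most $2t+1$ if it meets $R$, and at most $2t+8\leq a-1$ otherwise. The total is less than $k$.

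\medskip

\noindent{\bf Claim 2.} {\it Every $k$-path in $G-v$ contains all vertices of $G_0$ outside $R\cup S$.}

\medskip

\noindent Unless it spans $G_0$, such a path uses $ur$ and has at most $2t+3$ vertices in $Q$. Its part in $G_0$ starts at $u$ and has order at least $n(L)+2t+5>n(K)$. Hence it ends in $L$ and contains a path in $K$ between $u$ and $p$ of order at least $2t+5$. A path between $u$ and $p$ through $R$ has order $2t+2$, and one through $S$ has order at most $t+9<2t+5$. So the $k$-path avoids $R\cup S$. Exactly $n(L)+2t+5$ vertices of $G_0$ remain, and it uses them all.

\medskip

\noindent{\bf Claim 3.} {\it Every $k$-path in $G-r$ contains all vertices of $R\cup S$.}

\medskip

\noindent Unless it spans $G_0$, such a path uses $pv$ and has at most $a+1$ vertices in $Q$. Its part $P$ in $G_0$ starts at $p$ and has order at least $4t+5>n(L)+1$. Hence $P$ lies in $K$ and misses at most three vertices of $K$. Suppose that it misses a vertex of $R\cup S$. Then it meets all four threads and ends in $R$ or $S$. It traverses $X$ and $Y$, which uses two edges at $z$. Therefore, it ends in $S$, enters $S$ from $c$, and traverses $R$. This uses two edges at $c$, so $P$ starts with $pu$. Now $P$ consists of $puRc$ and a part of $S$, and misses $X$, a contradiction.

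\medskip

\noindent By the three claims, every vertex of $G$ forms a cover together with one of $u$, $v$, and $r$. Hence $\tau_k(G)=2=\nu_k(G)$. Moreover, every proper induced subgraph satisfies $\tau_k\leq 1$, and so $\nu_k=\tau_k$. Thus $G\in{\cal G}_k$.

The graph $G-e$ contains the three paths
$$Q,\qquad Lpcx_t\ldots x_1zy_1\ldots y_twurQ_3,\qquad Q_1vpuRcSzy_1\ldots y_twx_{t-1}\ldots x_1$$
of orders $k$, $k$, and $k+2$. The first two intersect in $rQ_3$, which the third avoids. Hence $\tau_k(G-e)=2$.

Suppose that $G-e$ has two disjoint $k$-paths. By Claim 1, one is $Q$, so the other contains a Hamiltonian path $P$ of $K-e$ starting at $p$. Since $P$ cannot traverse all three threads at $z$, it ends in one of them. Hence it traverses $R$, and it uses $cx_t$, because $x_t$ has degree $2$ in $K-e$. These are two edges at $c$, so $P$ ends in $S$ and enters $S$ from $z$. It also traverses $X$ and $Y$, and so uses three edges at $z$. This contradiction shows that $\nu_k(G-e)=1$. $\Box$

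\section{Conclusion}

By Theorem \ref{main}, with finitely many exceptions for each $k$, an obstruction fails to satisfy $\nu_k=\tau_k$ only because it has too few vertices for $\tau_k$ disjoint $k$-paths. The odd cycles behave in the same way for $k=2$.

The set ${\cal F}_k$ remains undetermined. For girth at least $k$, the results of \cite{bor,lw} describe its effect explicitly. In general, it contains every hypotraceable graph of order $k+1$, that is, every graph of this order that has no Hamiltonian path although all its vertex-deleted subgraphs have one. Such graphs exist for all large orders \cite{t}. They satisfy $\nu_k=1$. We were unable to decide whether this is always so, which would strengthen Lemma \ref{short}.

\begin{conjecture}
Every graph $G$ in ${\cal F}_k$ satisfies $\nu_k(G)=1$.
\end{conjecture}

The smallest $k$ for which ${\cal G}_k$ is not closed under taking subgraphs is also open. It is at most $45$ by Theorem \ref{counter}, and more than $4$ by \cite{bor}.

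\end{document}
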